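\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\topp}{\mathsf{top}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\avg}{\textsf{avg}}
\newcommand{\mx}{\textsf{max}}
\newcommand{\detrand}{\textsf{det-rand}}
\newcommand{\detdet}{\textsf{det-det}}
\newcommand{\up}{{\uparrow}}
\title{Tight Bounds on the Distortion of Distributed Voting\\ with Any Number of Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider elections in which groups of voters choose representatives, the representatives choose among themselves, and so on for $h$ levels. Each level is deterministic or randomized, and measures cost by an average or a maximum. We show that one parameter $\rho$, read off from the levels that are both deterministic and averaging, governs the metric distortion. In all $4^h$ settings the optimal distortion lies in $[\rho-1,\rho+1]$, and in all but $2^{h-2}$ of them we determine it exactly (in some cases as the size of the final assembly grows). In particular, the optimal deterministic distortion for the average cost is exactly $4\cdot3^{h-1}-1$.

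For two levels, we treat the mechanisms left open by \citet{abam}, in which a deterministic rule follows a randomized one. As the number of groups grows, their optimal distortion is $5$ for \avg-\avg, $3$ for \mx-\avg\ and \mx-\mx, and between $5$ and $11/2$ for \avg-\mx. For the last bound, the deterministic rule extracts random bits from the names of the representatives.
\end{abstract}

\section{Introduction}

A voting rule sees rankings, but the quality of its winner depends on the costs behind those rankings. \emph{Distortion} \citep{pr} is the worst-case ratio between the cost of the winner and that of the best candidate. When costs are distances in a metric space and all ballots are counted in one place, the best deterministic distortion is $3$ \citep{abeps,ghs,kk}.

Many elections are indirect. Local branches choose delegates, regional assemblies of delegates choose one of their number, and a national assembly chooses the winner. \citet{afv} introduced a two-level model of this process for general metrics, with four objectives that combine averages and maxima. \citet{abam} improved their bounds and introduced randomization. Two basic questions remained. The first is how the loss accumulates over more than two levels. The second, posed by \citet{abam}, is what a deterministic assembly can achieve when its members are chosen at random.

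We address both with one formula. Above the first level, a level that must be deterministic and is judged by an average triples the distortion, up to an additive constant. No other level contributes a factor.

\subsection{Further Related Work}

\paragraph{Deterministic mechanisms.}
Distributed distortion originates with \citet{fmv}, in the utilitarian model. For two levels and metric costs, the published bounds are $[7,11]$ for \avg-\avg\ and $[2+\sqrt5,7]$ for \avg-\mx\ \citep{afv,abam}. Those two results allow any candidate to win the second stage. We use the basic model of \citet{abam}, in which the winner is a representative, and our lower bounds are for that model. Our upper bounds for deterministic mechanisms iterate the composition arguments of these two papers. \citet{blss} study primaries and tree-structured elections. \citet{ccw} show that if the original voters vote again at every level, each level only adds $2$ to the distortion. Our lower bounds show that the loss is necessarily exponential once only the representatives vote.

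\paragraph{Randomized mechanisms.}
Random Dictatorship has distortion at most $3$ \citep{ap}. The optimal centralized randomized distortion is unknown. It is at least $2.112$ \citep{cr} and below $2.14$ \citep{cai}, and we do not narrow this gap. \citet{ffm} apply deterministic rules to sampled favorites, and \citet{cmp} use concentration to analyze random panels. Section~\ref{sec:upper} has a related argument, whose error does not depend on the number of candidates. \citet{walsh} obtains randomness for a deterministic mechanism from the agents' strategic play.

\subsection{Our Contributions}

Levels are numbered from $1$ (the groups of voters) to $h\ge2$ (the final assembly). Call a level \emph{rigid} if it is deterministic and its aggregator is \avg. Let $t$ be the number of rigid levels among $2,\dots,h$, and put
\[
\rho=\begin{cases}4\cdot3^t&\text{if level $1$ is rigid,}\\ 2\cdot3^t&\text{otherwise.}\end{cases}
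\]
Let $\D$ be the optimal distortion, and let $\D_\infty\le\D$ be its limit when the final assembly is required to be large.

\begin{theorem}\label{th:main}
In every setting, $\rho-1\le\D_\infty\le\D\le\rho+1$. Moreover:
\begin{enumerate}
\item[(i)] $\D_\infty=\D=\rho+1$ if some level $\ell\ge2$ uses \mx, or level $h$ is randomized, or level $1$ is deterministic and uses \mx.
\item[(ii)] $\D_\infty=\rho-1$ if all levels use \avg\ and level $h$ is deterministic. If in addition all levels are deterministic, then $\D=\rho-1=4\cdot3^{h-1}-1$.
\end{enumerate}
\end{theorem}

Deterministic hierarchies of depth $2,3,4$ therefore have distortion $11,35,107$ for the average cost, whereas fully randomized ones have distortion $3$ at every depth. Parts (i) and (ii) miss one family: level $1$ is randomized and uses \mx, all other levels use \avg, and level $h$ is deterministic. We do not determine the exact value for this family. For its two-level member we improve the upper bound from $7$ to $11/2$. Table~\ref{tab} lists the two-level consequences.

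\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Mechanism & Objective & Earlier bounds & $\D_\infty$\\ \hline\hline
\detrand & \avg-\avg & $[3,11]$ & $5$\\
 & \avg-\mx & $[3,7]$ & $[5,11/2]$\\
 & \mx-\avg & $[3,5]$ & $3$\\
 & \mx-\mx & $3$ & $3$\\ \hline
\detdet & \avg-\avg & $[7,11]$ & $11$\\
 & \avg-\mx & $[2+\sqrt5,7]$ & $7$\\ \hline
\end{tabular}
\caption{Two levels, with the winner chosen among the representatives. The upper level is named first. Earlier bounds are from, or implied by, \citet{afv} and \citet{abam}.}
\label{tab}
\end{table}

\paragraph{Lower bounds.}
We place the choice of each rigid assembly three times as far from the optimum as its rivals. The difficulty is that rules need not treat candidates symmetrically, and the lower parts of the ballots reveal which candidates are far away. Groups could use their choices to pass this information upward. We rule this out by combining the Bias Tournament of \citet{abam} with Ramsey's theorem and dummy candidates.

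\paragraph{Deterministic rules with random inputs.}
For \avg-\avg, we show that a winner that suits the sampled voters also suits the whole electorate. This fails for \avg-\mx, but only because of groups in which someone prefers the optimum to the representative. We make these groups supply random bits to the second stage.

\section{Basic Notations}

An instance has a set of voters, candidates $\mathcal C=\{1,\dots,m\}$, and a pseudometric $d$ on voters and candidates. We call the number of a candidate its \emph{name}. Every voter and every candidate has a strict ranking of $\mathcal C$ in nondecreasing order of distance, and $\topp(v)$ is the first choice of $v$.

The voters are the leaves of an ordered rooted tree, all at depth $h$. The \emph{level} of a node is its height, and nodes of level $1$ are \emph{groups}. A \emph{setting} specifies for each level an aggregator, \avg\ or \mx, and whether the level may randomize. For a voter $v$, put $\cost_v(c)=d(v,c)$. For any other node $y$, $\cost_y(c)$ applies the aggregator of its level to the costs of its children. At the root we write $\cost(c)$.

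A mechanism $(f_1,\dots,f_h)$ gives each internal node $y$ a \emph{representative} $r_y$.
\begin{itemize}
\item \textbf{Level $1$:} $f_1$ receives the list of ballots of a group and returns a candidate.
\item \textbf{Level $\ell\ge2$:} $f_\ell$ receives the list of representatives of the children, their rankings of one another, and the shapes of the children's subtrees. It returns one of these representatives.
\end{itemize}
Rules may depend on $m$ and on names, and different nodes use independent coins. The winner $w$ is the representative of the root.

\paragraph{Distortion.}
The distortion of a mechanism on a set of instances is the supremum of $\E[\cost(w)]/\min_c\cost(c)$, with $0/0=1$. Let $\D_k$ be its infimum over mechanisms, on the instances whose root has at least $k$ children. Then $\D=\D_1$ and $\D_\infty=\lim_k\D_k$.

Put $\rho_1=4$ if level $1$ is rigid and $\rho_1=2$ otherwise. For $\ell\ge2$, put $\rho_\ell=3\rho_{\ell-1}$ if level $\ell$ is rigid and $\rho_\ell=\rho_{\ell-1}$ otherwise. Thus $\rho=\rho_h$. Following \citet{abam}, $\sigma\up c$ is the ranking $\sigma$ with $c$ moved to the top, and repeated moves are read from left to right.

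\subsection*{Basic Observations}

Each $\cost_y$ is a monotone, subadditive function of the distances that preserves constants. Together with the triangle inequality, this gives the following.

\begin{observation}\label{ob:tri}
For all candidates $o,c$, nodes $y$ and voters $v$,
\[
d(o,c)-\cost_y(o)\le\cost_y(c)\le d(o,c)+\cost_y(o),\qquad d(\topp(v),o)\le2d(v,o).
\]
\end{observation}

\begin{observation}[\citealp{kk}]\label{ob:veto}
The deterministic rule Plurality Veto returns a candidate $c$ for which there is a permutation $M$ of the voters such that every voter $v$ ranks $c$ weakly above $\topp(M(v))$.
\end{observation}

\begin{observation}\label{ob:prefix}
Suppose a mechanism has finite distortion on a tree whose groups have two voters. If two ballots have the same set $S$ in their first $|S|\ge1$ positions, then $f_1$ returns a member of $S$ with probability $1$.
\end{observation}
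\begin{proof}
Otherwise give these ballots to every group. Put the voters and $S$ at one point and the other candidates at another. The optimal cost is $0$, but with positive probability no group elects a member of $S$.
\end{proof}

\begin{observation}\label{ob:tour}
Let $L,R$ be equal or disjoint sets of $4N$ vertices of a tournament. Some vertex of $L\cup R$ has at least $N$ in-neighbors in $L$ and at least $N$ in $R$.
\end{observation}
\begin{proof}
Among any $2N$ vertices, one has $N$ in-neighbors among the others. So each set contains $2N$ vertices that have $N$ in-neighbors in their own set. If $L\ne R$, these $4N$ vertices span $4N^2$ edges between $L$ and $R$, so one of them receives at least $N$.
\end{proof}

We also use the product form of Ramsey's theorem \citep{grs}.

\begin{observation}\label{ob:ramsey}
For all $e,N,q,s$ there is $n$ with the following property. Take $e$ disjoint sets of size $n$, and color with $q$ colors the sets that consist of $N$ elements from each. Then the $e$ sets have subsets of size $s$ within which the color is constant.
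\end{observation}

\section{Distortion Bounds for Every Depth}

\subsection{Upper Bounds}\label{sec:upper}

Let $\Psi$ be the following mechanism. A rigid level runs Plurality Veto. A randomized \avg\ level adopts the representative of a uniformly random child. A \mx\ level adopts the representative of the first child. Here the representative of a voter means her first choice. Throughout this subsection, $o$ is an optimal candidate.

Consider a rigid node $y$ of level at least $2$, with inputs $r_1,\dots,r_k$. Put $a_i=d(r_i,o)$ and $\bar a=\frac1k\sum_ia_i$. Each input is at distance $0$ from its first choice among the inputs, so Observation~\ref{ob:veto} gives
\begin{equation}\label{eq:veto}
d(r_i,r_y)\le d(r_i,r_{M(i)})\le a_i+a_{M(i)},\qquad d(o,r_y)\le\frac1k\sum_i(2a_i+a_{M(i)})=3\bar a.
\end{equation}
Similarly, each voter $v$ of a rigid group $y$ satisfies
\begin{equation}\label{eq:veto1}
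d(v,r_y)\le d(v,\topp(M(v)))\le d(v,o)+2d(M(v),o).
\end{equation}

\begin{theorem}\label{th:plus}
In every setting, $\Psi$ has distortion at most $\rho+1$.
\end{theorem}
\begin{proof}
We show by induction that $\E[d(r_y,o)]\le\rho_\ell\cost_y(o)$ at every node $y$ of level $\ell$. For a rigid group, add $d(v,o)$ to \eqref{eq:veto1} and average over $v$. For any other group, use $d(\topp(v),o)\le2d(v,o)$. For a higher rigid node, use \eqref{eq:veto}. At any other node, the adopted child $z$ satisfies $\E[\cost_z(o)]\le\cost_y(o)$ and is chosen independently of the inputs. Observation~\ref{ob:tri} at the root completes the proof.
\end{proof}

Now let all levels use \avg. Let $\mu_y$ be the distribution of the voter reached from $y$ by repeatedly moving to a uniformly random child. Then $\cost_y(c)=\E_{v\sim\mu_y}[d(v,c)]$.

\begin{lemma}\label{le:couple}
For every node $y$ of level $\ell$ there is a random voter $u_y$ with distribution $\mu_y$ such that $\E[d(u_y,r_y)]\le(\rho_\ell-1)\cost_y(o)$. The pairs $(u_y,r_y)$ of nodes with disjoint subtrees are independent.
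\end{lemma}
\begin{proof}
In a randomized group, let $u_y$ be the chosen voter. In a rigid group, take a uniform voter and use \eqref{eq:veto1}. A higher randomized node inherits the pair of the chosen child. At a higher rigid node, take the voter of a fresh uniformly random child. By \eqref{eq:veto}, the resulting factor is at most $(\rho_{\ell-1}-1)+2\rho_{\ell-1}=\rho_\ell-1$.
\end{proof}

The voter $u_y$ may be correlated with $r_y$, so the lemma does not by itself bound the cost of $r_y$. At a large final assembly, this correlation turns out to be harmless.

\begin{theorem}\label{th:minus}
Suppose all levels use \avg\ and level $h$ is deterministic. On instances whose root has $k\ge2$ children, $\Psi$ has distortion at most $\rho-1+O(\rho k^{-1/4}\sqrt{\log k})$. If all levels are deterministic, its distortion is at most $\rho-1$ on all instances.
\end{theorem}
\begin{proof}
If all levels are deterministic, then $w$ is constant and Lemma~\ref{le:couple} gives the claim.

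In general, Theorem~\ref{th:plus} covers the case $\cost(o)=0$, so we scale to $\cost(o)=1$. Let $\mu_i,u_i,r_i$ belong to the $i$-th child of the root. By the two preceding proofs,
\begin{equation}\label{eq:means}
\E[\bar a]\le\rho/3,\qquad \frac1k\sum_i\E[d(u_i,r_i)]\le\rho/3-1.
\end{equation}
Put $\tau=k^{1/4}$, and call a voter \emph{far} if $d(v,o)>\tau$. For a candidate $c$, define
\[
\varphi_c(v)=\big(d(v,c)-d(o,c)\big)\mathbf 1[v\text{ is not far}],\qquad
F_c(v)=d(o,c)+\varphi_c(v)+d(v,o)\mathbf 1[v\text{ is far}].
\]
Then $|\varphi_c|\le\tau$ and $d(v,c)\le F_c(v)$.

\emph{From the electorate to the sample.} Put
\[
Y_j=\frac1k\sum_{i\ne j}\big(\E_{v\sim\mu_i}[\varphi_{r_j}(v)]-\varphi_{r_j}(u_i)\big).
\]
Given $r_j$, the summands are independent and centered, and each lies in an interval of length $2\tau$. Hoeffding's lemma gives $\E[e^{sY_j}]\le e^{s^2\tau^2/(2k)}$ for all $s$, and hence $\E[\max_jY_j]\le\tau\sqrt{2\ln k/k}$. The winner is one of the $r_j$, and the omitted term $i=j$ contributes at most $2\tau/k$. The first term of $F_c(v)$ does not depend on $v$, and the last does not depend on $c$. Therefore
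\begin{equation}\label{eq:sample}
\E[\cost(w)]\le\E\Big[\frac1k\sum_iF_w(u_i)\Big]+\tau\sqrt{2\ln k/k}+2\tau/k.
\end{equation}

\emph{The cost of the sample.} If $u_i$ is not far, then $F_w(u_i)=d(u_i,w)\le d(u_i,r_i)+a_i+a_{M(i)}$. If $u_i$ is far, then $F_w(u_i)\le d(o,w)+d(u_i,r_i)+a_i$. Hence
\begin{align*}
\E\Big[\frac1k\sum_iF_w(u_i)\Big]
&\le\rho-1+\frac3{k^2}\sum_{i,j}\E\big[a_j\mathbf 1[u_i\text{ is far}]\big]&&\text{(by \eqref{eq:veto} and \eqref{eq:means})}\\
&\le\rho-1+3\,\E[\bar a]\Big(\frac1k+\frac1k\sum_i\Pr[u_i\text{ is far}]\Big)&&\text{(independence for $i\ne j$)}\\
&\le\rho-1+\rho\,(1/k+1/\tau)&&\text{(Markov's inequality).}
\end{align*}
Substituting this into \eqref{eq:sample} proves the theorem.
\end{proof}

\subsection{Lower Bounds}

The next theorem, together with Theorems~\ref{th:plus} and~\ref{th:minus}, proves Theorem~\ref{th:main}. In its instances, nodes of the same level have equally many children. When all levels use \avg, it therefore applies to the ordinary social cost as well.

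\begin{theorem}\label{th:lower}
In every setting, $\D_\infty\ge\rho-1$. In the settings of Theorem~\ref{th:main}(i), $\D_\infty\ge\rho+1$.
\end{theorem}
\begin{proof}
Let $J$ be the set of rigid levels above level $1$, so $|J|=t$. Fix a large $k$. If some level above $1$ uses \mx, choose one such level $\ell^*$ and give each of its nodes $K=k^h$ children. Otherwise ignore every mention of $\ell^*$ below. All other nodes above level $1$ have $k$ children, and each group has two voters.

Let $N$ be the number of groups. We identify a group with its address $g=(g_2,\dots,g_h)$, where $g_\ell$ is the position of the child taken at level $\ell$. Fix a mechanism, which we may assume has finite distortion on this tree.

\paragraph{Step 1: Fixing the upper rules.}
Call an input to an upper rule \emph{flat} if it lists distinct candidates in increasing order of name, and each ranks itself first and the others by name. Apply Observation~\ref{ob:ramsey}, with $e=1$, once for each level in $J$ and once for $\ell^*$. For $m$ large enough, this gives a set $H\subseteq\mathcal C$ of any prescribed size, and positions $j_\ell$ and $i^*$, such that on all flat inputs from $H$:
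\begin{itemize}
\item for $\ell\in J$, the rule $f_\ell$ selects position $j_\ell$;
\item the rule $f_{\ell^*}$ selects position $i^*$ with probability at most $1/K$.
\end{itemize}
Split $H$ into consecutive blocks $H_{-t}<\dots<H_t$. The \emph{outer} blocks $H_{-t}$ and $H_t$, which coincide if $t=0$, have size $4N$. The remaining \emph{inner} blocks are large enough for Step 2; the size needed depends only on $N$ and $t$. Give each candidate a \emph{radius}: $\lambda(c)=\rho_13^{t-|b|}$ for $c\in H_b$, and $\lambda(c)=\rho_1$ for $c\notin H$.

\paragraph{Step 2: Fixing the first rule.}
Suppose level $1$ is deterministic. Let $A$ consist of $N$ candidates from each inner block. Let $\sigma_A$ rank $\mathcal C$ by increasing radius, breaking ties first in favor of $A$ and then by name. Form the Bias Tournament of $\sigma_A$ on the outer blocks: $c\to c'$ if $f_1$ elects $c$ from the ballots $\sigma_A\up c'\up c$ and $\sigma_A\up c\up c'$, listed by the names of their first choices. It is a tournament by Observation~\ref{ob:prefix}.

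By Observation~\ref{ob:ramsey}, the inner blocks have subsets $H'_b$ of size $N(N+1)$ such that all sets $A$ drawn from them give the same tournament. By Observation~\ref{ob:tour}, this tournament has a vertex $o$ with sets $H'_{-t}\subseteq H_{-t}$ and $H'_t\subseteq H_t$ of $N$ in-neighbors each.

If level $1$ is randomized, let $o$ be any outer candidate, and take any subsets $H'_b$ of these sizes that avoid $o$.

\paragraph{Step 3: Naming the representatives.}
Put $n(g)=|\{\ell\in J:g_\ell=j_\ell\}|$. If $n(g)=t$, put $b(g)=0$. Otherwise let $\ell(g)$ be the lowest $\ell\in J$ with $g_\ell\ne j_\ell$, and put
\[
b(g)=\operatorname{sign}\big(g_{\ell(g)}-j_{\ell(g)}\big)\cdot\big(t-n(g)\big).
\]
Choose distinct candidates $c_g\in H'_{b(g)}$. Inside each block, their names follow the lexicographic order of the pairs $(g_{\ell(g)},g_{\ell^*})$, with undefined entries omitted and ties broken arbitrarily. Note that $\lambda(c_g)=\rho_13^{n(g)}$.

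Call $g$ \emph{eligible at level $\ell$} if $g_{\ell'}=j_{\ell'}$ for all $\ell'\in J$ with $\ell'<\ell$. The names have the following property.
\begin{quote}
$(*)$ Take a node of level $\ell\in J\cup\{\ell^*\}$ and, below each child, one group $g$ eligible at level $\ell$. Then the names $c_g$ increase with the position of the child.
\end{quote}
For $\ell=\ell^*$, these groups agree on all coordinates in $J$, so they share a block and are ordered by $g_{\ell^*}$. For $\ell\in J$, the groups with $g_\ell\ne j_\ell$ have $\ell(g)=\ell$ and a common value $n$ of $n(g)$. Those before position $j_\ell$ lie in block $-(t-n)$, those after it lie in block $t-n$, and both parts are ordered by $g_\ell$. The remaining group has $n(g)=n+1$, so its block lies strictly between.

\paragraph{Step 4: The metric.}
Call a node of level $\ell^*$ \emph{plain} if its address differs from $j_\ell$ at every $\ell\in J$ above $\ell^*$. The groups below child $i^*$ of a plain node are \emph{detached}. Let $d$ be the shortest-path metric of the graph on $\mathcal C$ with the following edges.
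\begin{itemize}
\item \textbf{Spokes.} Join $o$ to each $c\ne o$ by an edge of length $\lambda(c)$.
\item \textbf{Edges of level $\ell\in J$.} Suppose $g,g'$ lie below the same node of level $\ell$, both are eligible at level $\ell$, and $g_\ell\ne j_\ell=g'_\ell$. Join $c_g$ to $c_{g'}$ by an edge of length $\lambda(c_{g'})-\lambda(c_g)=2\lambda(c_g)$. Omit this edge if $\ell>\ell^*$ and $g$ is detached.
\item \textbf{Dummy edges}, only if level $1$ is deterministic. For each $g$ with $n(g)=0$, take the candidates $c_{g'}\ne c_g$ reachable from $c_g$ along level edges with increasing radius. Extend them to a set $A_g$ with exactly $N$ members in each inner $H'_b$, by adding unused candidates private to $g$. Join each added candidate $c$ to $c_g$ by an edge of length $\lambda(c)-\rho_1$.
\end{itemize}
Every edge other than a spoke has length equal to the difference of the radii of its ends, which is at least $2\rho_1$. Hence $d(o,c)=\lambda(c)$ and $d(c,c')\ge|\lambda(c)-\lambda(c')|$ for $c,c'\ne o$. Candidates break ties in distance by name.

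\paragraph{Step 5: The voters.}
If level $1$ is randomized or $n(g)\ge1$, put both voters of $g$ at the midpoint of the spoke of $c_g$, and let both rank $c_g$ first. By Observation~\ref{ob:prefix}, $g$ elects $c_g$.

Otherwise, put one voter at that midpoint, with ballot $\sigma_{A_g}\up o\up c_g$. The other voter has ballot $\sigma_{A_g}\up c_g\up o$. She is at $o$ if level $1$ uses \avg, and at a new leaf at distance $1$ from $o$ if it uses \mx. The two voters are listed as in Step 2.

The second ballot is consistent with $d$ because $\sigma_{A_g}$ sorts by radius. For the first, let $c\notin\{o,c_g\}$. A path from $c_g$ to $c$ through $o$ has length at least $\lambda(c)+\rho_1$. A path that avoids $o$ and ever decreases the radius has length at least $\lambda(c)+3\rho_1$. So the midpoint is at distance $\lambda(c)-\rho_1/2$ from $c$ if $c\in A_g$, and at distance $\lambda(c)+\rho_1/2$ otherwise. Distinct radii differ by at least $2\rho_1$, so this ballot is consistent too. By Step 2, $g$ again elects $c_g$.

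In all cases $\cost_g(o)=1$ if $n(g)=0$, and $\cost_g(o)=\lambda(c_g)/2\in[1,\rho/2]$ otherwise. If a quantity depends only on the coordinates in $J$, aggregating it up the tree simply averages it over those coordinates. At most a $t/k$ fraction of the groups have $n(g)\ge1$. Thus
\begin{equation}\label{eq:opt}
\cost(o)\le1+t\rho/k.
\end{equation}

\paragraph{Step 6: The run of the mechanism.}
We claim that, with probability at least $1-1/k$, every node of level $\ell$ elects some $c_g$ such that $g$ is eligible at level $\ell+1$ and, if $\ell\ge\ell^*$, is not detached. Step 5 gives this for $\ell=1$. For a node $z$, let $R_z$ consist of the candidates $c_g$ and the dummies of the groups below $z$. Consider a node of level $\ell\ge2$ whose children satisfy the claim.
\begin{itemize}
\item \textbf{Case 1: $\ell\in J$.} The input in position $j_\ell$ has radius $3s$, and all others have radius $s$, for some $s$. The former is joined to each of the others by an edge of length $2s$. For a child $z$ in another position, every edge leaving $R_z$ is a spoke or an edge of level $\ell$ and length $2s$. So all pairwise distances among the inputs equal $2s$. By $(*)$ the input is flat, and position $j_\ell$ is selected.
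\item \textbf{Case 2: the node is plain.} All inputs have the same radius $s$. For each child $z$, every edge leaving $R_z$ is a spoke or has length $2s$. Again all pairwise distances equal $2s$, and the input is flat. The detached child is selected with probability at most $1/K$.
\item \textbf{Case 3: any other node.} Every input satisfies the claim for this node.
\end{itemize}
There are at most $k^{h-2}$ plain nodes, so a union bound proves the claim. On this event, the winner is $w=c_g$ with $n(g)=t$, and so $d(o,w)=\rho$.

\paragraph{Step 7: The cost of the winner.}
Assume the event of Step 6. Observation~\ref{ob:tri} gives $\cost(w)\ge\rho-\cost(o)$. With \eqref{eq:opt} and $k\to\infty$, this proves $\D_\infty\ge\rho-1$.

Suppose now that $w\notin R_z$ and only spokes leave $R_z$. Then every path from a voter below $z$ to $w$ passes through $o$, so $\cost_z(w)=\cost_z(o)+\rho\ge\rho+1$. We use this in the first two of the following cases.
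\begin{itemize}
\item If $\ell^*$ exists, it applies to child $i^*$ of every plain node. Since level $\ell^*$ uses \mx, every plain node has cost at least $\rho+1$. Hence $\cost(w)\ge(1-t/k)(\rho+1)$.
\item If $\ell^*$ does not exist and level $h$ is randomized, there are no edges of level $h$. It then applies to all but one child of the root, so $\cost(w)\ge(1-1/k)(\rho+1)$.
\item If level $1$ is deterministic and uses \mx, every group with $n(g)=0$ has a voter at distance $\rho+1$ from $w$. Hence $\cost(w)\ge(1-t/k)(\rho+1)$.
\end{itemize}
In each case, \eqref{eq:opt} and $k\to\infty$ give $\D_\infty\ge\rho+1$.
\end{proof}

\section{Distortion Bounds for \detrand}

In this section $h=2$, there are $k$ groups, level $1$ is randomized, and level $2$ is deterministic.

\subsection{Upper Bounds}

Theorems~\ref{th:plus} and~\ref{th:minus} give $\D\le3$ for \mx-\avg\ and \mx-\mx, and $\D_\infty\le5$ for \avg-\avg. For \avg-\mx\ they give only $7$, which is the optimal value without randomization. Randomization does not lower the worst-case \mx\ distortion of a single large group \citep{abam}, so one might expect $7$ to be optimal here too. It is not.

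\begin{theorem}\label{th:extract}
For \detrand\ mechanisms and the \avg-\mx\ objective, $\D_\infty\le11/2$.
\end{theorem}

\paragraph{First stage.}
Fix $\varepsilon\in(0,1/3)$. In group $i$, let $p_i$ be the first choice of the first voter. Let $Q_i$ be the set of candidates that some voter of the group ranks weakly above $p_i$. The group has three \emph{options}. It elects the smallest name in $Q_i$ with probability $\varepsilon$, the largest name in $Q_i$ with probability $\varepsilon$, and $p_i$ otherwise. Call the result $r_i$.

\paragraph{Second stage.}
We use vetoes by tokens, in the spirit of \citet{moulin} and \citet{kk}. Each group owns five tokens. For $i=1,\dots,k$, representative $r_i$ removes the four remaining tokens whose owners' representatives it ranks lowest, breaking ties by owner. This leaves $k$ tokens, which we list by owner. The \emph{pattern} $P$ is the weak order of $r_1,\dots,r_k$ by name. The winner is the representative of the owner of token number $G(P)$, where $G$ is a fixed function chosen in Lemma~\ref{le:hash}.

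Let $o$ be optimal, and put $a_i=d(r_i,o)$ and $\bar a=\frac1k\sum_ia_i$. The \emph{value} of a token owned by $i$ is $a_i$. Let $X$ be the average value of the surviving tokens.

\begin{lemma}\label{le:tokens}
If $c$ represents the owner of a surviving token, then $\frac1k\sum_id(r_i,c)\le\frac94\bar a$. Moreover, $X\le\frac94\bar a$.
\end{lemma}
\begin{proof}
Let $b_i$ be the average value of the tokens removed by $r_i$. Then $\frac1k\sum_ib_i=\frac54(\bar a-X/5)$. If $r_i$ removes a token owned by $j$, then $d(r_i,c)\le d(r_i,r_j)\le a_i+a_j$. So $d(r_i,c)\le a_i+b_i$, which gives the first claim.

It also follows that $d(o,c)\le2a_i+b_i$, and hence $X\le2a_i+b_i$ for every $i$. Let $\theta_i\in[0,1]$ be the fraction of the tokens owned by $i$ that are removed. Then $\frac1k\sum_i\theta_i=\frac45$ and $\frac1k\sum_i\theta_ia_i=\bar a-X/5$. Therefore
\[
\tfrac45X\le\frac1k\sum_i\theta_i(2a_i+b_i)\le\big(2+\tfrac54\big)\big(\bar a-X/5\big).
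\]
This rearranges to $X\le\frac{65}{29}\bar a\le\frac94\bar a$.
\end{proof}

Call an instance \emph{spread} if every pattern has probability at most $k^{-7}$. The next lemma follows the standard argument that a random function extracts randomness from every source in a small family; see \citet{tv}.

\begin{lemma}\label{le:hash}
For all large $k$ there is a function $G$ with the following property. In every spread instance, the probability that any given one of the $3k$ options wins exceeds by at most $k^{-2}$ the probability that it would win if the surviving token were chosen uniformly.
\end{lemma}
\begin{proof}
For a given $G$, both probabilities depend only on the weak order of the $3k$ options by name and on their $3k$ rankings of one another. There are at most $(3k)^{3k(3k+1)}=e^{O(k^2\log k)}$ such configurations, whatever $m$ is.

Choose the values $G(P)\in\{1,\dots,k\}$ independently and uniformly. Fix a spread configuration and an option. The probability that this option wins is a sum $\sum_P\xi_P$, where $\xi_P\in[0,\Pr[P]]$ depends only on $G(P)$. The mean of this sum is the winning probability under a uniform token. Since $\sum_P\Pr[P]^2\le k^{-7}$, Hoeffding's inequality bounds the probability of an excess above $k^{-2}$ by $e^{-2k^3}$. A union bound over configurations and options completes the proof.
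\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:extract}]
Let $\gamma_i$ be the largest distance from a voter of group $i$ to $o$, so $\cost(o)=\frac1k\sum_i\gamma_i$. We have $d(p_i,o)\le2\gamma_i$. If a voter $v$ of the group ranks $q$ weakly above $p_i$, then $d(q,o)\le d(v,o)+d(v,p_i)\le4\gamma_i$. Hence
\begin{equation}\label{eq:abar}
\E[\bar a]\le(2+4\varepsilon)\cost(o).
\end{equation}
Call group $i$ \emph{live} if one of its voters ranks $o$ strictly above $p_i$.

\textbf{Case 1: fewer than $\sqrt k$ groups are live.} In a group that is not live, every voter is within $\gamma_i$ of $p_i$ and within $5\gamma_i$ of every option. The expected cost of $w$ in such a group is thus at most $(1+8\varepsilon)\gamma_i+\E[d(r_i,w)]$. In a live group it is at most $\gamma_i+\E[d(o,w)]$. By Lemma~\ref{le:tokens}, $d(o,w)\le\bar a+\frac94\bar a$. Therefore
\begin{align*}
\E[\cost(w)]&\le(1+8\varepsilon)\cost(o)+\Big(\frac94+\frac{13}{4\sqrt k}\Big)\E[\bar a]&&\text{(Lemma~\ref{le:tokens})}\\
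&\le\Big(\frac{11}2+17\varepsilon+O(k^{-1/2})\Big)\cost(o)&&\text{(by \eqref{eq:abar}).}
\end{align*}

\textbf{Case 2: at least $\sqrt k$ groups are live.} For a live group, $Q_i$ contains the distinct candidates $o$ and $p_i$. So $\min Q_i\le o\le\max Q_i$ and $\min Q_i<\max Q_i$. For two live groups $i,j$, it follows that
\[
\min Q_i\le\max Q_j\qquad\text{and}\qquad\max Q_i\ge\min Q_j,
\]
and these cannot both be equalities. Thus the comparison of the names $r_i$ and $r_j$ has two different outcomes, each of probability at least $\varepsilon^2$. Disjoint pairs of live groups are independent, so every pattern has probability at most $(1-\varepsilon^2)^{\lfloor\sqrt k/2\rfloor}$. For large $k$ the instance is therefore spread, and
\begin{align*}
\E[\cost(w)]&\le\cost(o)+\E[d(o,w)]&&\text{(Observation~\ref{ob:tri})}\\
&\le\cost(o)+\E[X]+k^{-2}\textstyle\sum_i12\gamma_i&&\text{(Lemma~\ref{le:hash})}\\
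&\le\big(11/2+9\varepsilon+12/k\big)\cost(o)&&\text{(Lemma~\ref{le:tokens} and \eqref{eq:abar}).}
\end{align*}
Letting $k\to\infty$ and then $\varepsilon\to0$ proves the theorem.
\end{proof}

\subsection{Lower Bounds}

If level $2$ uses \avg, then $\rho=6$, and Theorem~\ref{th:lower} gives $\D_\infty\ge5$. If it uses \mx, then $\rho=2$, and the theorem gives $\D_\infty\ge3$, in agreement with \citet{abam}.

\begin{corollary}
For \detrand\ mechanisms, $\D_\infty=5$ for \avg-\avg, $5\le\D_\infty\le11/2$ for \avg-\mx, and $\D_\infty=\D=3$ for \mx-\avg\ and \mx-\mx.
\end{corollary}

\section{Discussion and Open Problems}

Theorem~\ref{th:main} locates the cost of indirect elections in their deterministic averaging levels. Randomizing such a level removes a factor of $3$ from $\rho$, or a factor of $2$ if it is the first level.

Several questions remain. The exact \avg-\mx\ value for \detrand\ is open, as are the values of its deeper analogues. The function $G$ is not explicit, and an efficient replacement would be of interest. In Theorem~\ref{th:main}(ii) with a randomized level, we do not know whether $\D=\D_\infty$. Finally, our upper bounds remain valid if assemblies may elect candidates from outside their own ranks, but our lower bounds do not cover that variant.

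\end{document}
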